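\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Ls}{L_{\mathrm{s}}}
\newcommand{\Lf}{L_{\mathrm{f}}}
\newcommand{\xb}{\bar x}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\title{From deterministic to Bessel heavy traffic limits\\ for queue-based random-access algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

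\begin{document}
\maketitle

\begin{abstract}
We consider queue-based CSMA on a complete interference graph, with an activation function that grows like the $a$th power of the queue length. Castiel, Borst, Miclo, Simatos and Whiting obtained a deterministic heavy traffic limit for $a<1/2$. They left open the range $1/2<a<1$ and the behavior of the stationary distribution. We determine the heavy traffic limit for every $a>0$, from any initial state and in steady state:
(1) the deterministic limit and the state space collapse hold for all $a<1$;
(2) for $a\ge1$ there is no collapse, the total backlog converges to a Bessel process with drift whose dimension we identify, and the individual queues obey an averaging principle;
(3) for every $a$ the stationary distributions converge with all their moments.
The proof reduces the stochastic averaging principle to balance equations by a duality argument.
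\end{abstract}

\noindent\emph{MSC:} primary 60K25; secondary 60F17.\\
\emph{Keywords:} CSMA algorithms, stochastic averaging principle, state space collapse, Bessel process, interchange of limits.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about $n\ge2$ queues that share one channel without a coordinator. When the channel is free, each node tries to seize it. The node that holds it serves its own queue, and lets go at a rate of order $k^{-a}$ when that queue contains $k$ packets. We describe this system at critical load for every value of the exponent $a>0$.

\subsection{Context and motivation}

The model is the queue-based CSMA algorithm (QB-CSMA) of Rajagopalan, Shah and Shin~\cite{RSS,SS} on a complete interference graph. Slowly growing activation functions give maximal stability on general graphs, but they produce long queues~\cite{BBL}. Aggressive ones can destabilize certain graphs~\cite{GBW}. On a complete graph all polynomial functions are stable below critical load, and the question is how the backlog depends on $a$.

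The closest earlier work is that of Castiel, Borst, Miclo, Simatos and Whiting~\cite{CBMSW}. They take a load $1-O(N^{-a})$, scale space by $N$ and time by $N^{1+a}$, and prove that the queues follow a deterministic trajectory on a half-line. Their proof requires $a<1/2$ and a nonzero initial state on that half-line. They ask whether the result remains true for $1/2<a<1$ \cite[Section~8.1]{CBMSW}, and whether the stationary distribution concentrates at the fixed point of the limiting ODE \cite[Section~8.3]{CBMSW}. Castiel~\cite{Castiel} later obtained fluid limits on the complete graph from arbitrary initial states, again for $a<1/2$. We know of no heavy traffic limit for this network with $a\ge1/2$.

\subsection{Three heavy traffic regimes}

We answer both questions affirmatively and also treat $a\ge1$. Let $\rho$ be the load and $\lambda$ the limiting vector of arrival rates.
\begin{enumerate}
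\item For $a<1$ the limit is the deterministic one of~\cite{CBMSW}. In steady state, $(1-\rho)^{1/a}Q_v$ converges to $\lambda_v^{1/a}$ for each node $v$.
\item For $a=1$ the queues do not collapse, and the total backlog converges under diffusive scaling to a Bessel process with drift, of dimension $3-\sum_v\lambda_v^2$. In steady state, $(1-\rho)\sum_vQ_v$ converges to a gamma law with this shape parameter.
\item For $a>1$ the same holds with another dimension, which accounts for the time that nodes hold the channel with an empty queue.
\end{enumerate}
In particular, $a<1$ is the exact range in which the theorem of~\cite{CBMSW} holds.

\subsection{Link with polling systems and vacation queues}

Bouman, Borst, Boxma and van Leeuwaarden~\cite{BBBL} found a steady-state trichotomy for a single queue with back-offs. Its scaled length is asymptotically constant, gamma or exponential, according as the back-off probability decays more slowly than, like, or faster than the inverse of the queue length. Our first two regimes are network analogues of theirs. The third is different, because the channel has to change hands, so that idleness never becomes negligible.

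Coffman, Puhalskii and Reiman~\cite{CPR95,CPR98} discovered the heavy traffic averaging principle for exhaustive polling, and the Bessel limit for two queues with switchover times. Gamma limits for branching-type polling systems are established in~\cite{Mei}. These works suggest the form of the answer for $a\ge1$. They do not cover QB-CSMA, where the order of the visits, their termination and the switchover times all depend on the queue lengths.

\subsection{Methodological contribution}

In~\cite{CBMSW} the service received by each node is compared with its homogenized value. The error is of order $N^{-1/2}$ up to logarithms, and it has to be $o(N^{-a})$, whence the condition $a<1/2$. We avoid this comparison. The total backlog is driven by a single quantity, the indicator that no packet is in service, and we average this indicator after multiplying it by a power of the backlog.

To do so we consider the positive linear functionals that vanish on a suitable part of the range of the generator, which we call \emph{virtual equilibria}. One computes with them as with stationary distributions, even when the system is unstable. If they all give the same value to a function, then the Hahn--Banach theorem produces a corrector, and the corrector yields a pathwise averaging principle. No mixing estimate is needed, and the schedule need not be faster than the queues.

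Several ingredients are classical. Correctors and Poisson equations are used for averaging in~\cite{LN,CBMSW}. Identifying time averages through balance equations is the idea of Kurtz's method~\cite{Kurtz}. The duality between invariant measures and subsolutions is familiar from the study of minimizing measures~\cite{Mane}. Our maximal inequality is an exponential drift bound in the manner of Hajek~\cite{Hajek}.

\subsection{Organization of the paper}

Section~\ref{sec:model} contains the model and the results. Section~\ref{sec:steps} fixes notation and states three propositions, which are proved in Sections~\ref{sec:homog} to~\ref{sec:large}. Section~\ref{sec:proof} deduces the theorems, and Section~\ref{sec:ext} lists questions that remain open.

\section{Model description and main results}\label{sec:model}

\subsection{Model description}

Let $V=\{1,\dots,n\}$ with $n\ge2$, and $V_0=V\cup\{0\}$. A state is a pair $(q,\sigma)\in\N^V\times V_0$, where $q$ is the vector of queue lengths and $\sigma$ is the active node, with $\sigma=0$ if there is none. We put $\sigma_v=\ind_{\sigma=v}$ for $v\in V_0$, and write $e^v$ for the unit vectors of $\R^V$. Fix $a>0$ and let
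\[
\Psi_-(k)=\frac1{1+(1+k)^a},\qquad \Psi_+(k)=1-\Psi_-(k).
\]
The $N$th system has arrival rates $\lambda^N=(\lambda^N_v)$. It is the Markov process $(Q,\sigma)$ with generator $L=\Ls+\Lf$, where
\begin{align*}
\Ls F(q,\sigma)&=\sum_{v\in V}\lambda^N_v\big(F(q+e^v,\sigma)-F(q,\sigma)\big)+\sum_{v\in V}\sigma_v\ind_{q_v>0}\big(F(q-e^v,\sigma)-F(q,\sigma)\big),\\
\Lf F(q,\sigma)&=\sum_{v\in V}\big(\sigma_v\Psi_-(q_v)-\sigma_0\Psi_+(q_v)\big)\big(F(q,0)-F(q,v)\big).
\end{align*}
This is the model of~\cite{CBMSW}. We call the transitions of $\Ls$ \emph{queue jumps} and those of $\Lf$ \emph{switches}.

\subsection{Near-critical regime and heavy traffic scaling}

Write $s(y)=\sum_vy_v$ and $\|y\|_r=(\sum_v|y_v|^r)^{1/r}$. Set $b=\min(a,1)$ and $\varepsilon_N=1-s(\lambda^N)$. We let $N\to\infty$ along any sequence and assume throughout that
\begin{equation}\label{eq:HT}
\lambda^N\to\lambda\in(0,1)^V,\qquad s(\lambda)=1,\qquad N^b\varepsilon_N\to\gamma\in\R .
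\end{equation}
For $a\le1$ this includes the rates $\lambda^N=\lambda-N^{-a}\gamma'$ of~\cite{CBMSW}, with $\gamma=s(\gamma')$. The scaled processes are
\[
Q^N(t)=\frac1NQ(N^{1+b}t),\qquad \sigma^N(t)=\sigma(N^{1+b}t),\qquad X^N(t)=s(Q^N(t)).
\]

\subsection{Main results}

The limit is described by a constant $\kappa$, a process $X$, and a probability measure $\nu$ on the simplex $\Sigma=\{\theta\in\R_+^V:s(\theta)=1\}$. Let $\mu=\|\lambda\|_{1/a}$, and let $p\in\Sigma$ be given by $p_v=(\lambda_v/\mu)^{1/a}$.

\paragraph{The constant $\kappa$.}
The \emph{local chain} of node $v$ lives on $\N\times\{0,1\}$. Its first coordinate increases by one at rate $\lambda_v$. From $(k,1)$ it also jumps to $(k-1,1)$ at rate $\ind_{k>0}$ and to $(k,0)$ at rate $\Psi_-(k)$. From $(k,0)$ it jumps to $(k,1)$ at rate $\Psi_+(k)$ and is killed at rate $n-1$. Let $h_i(k)$ be the expected total time spent in $(0,1)$ when starting from $(k,i)$, and let $\beta_v=\lim_{k\to\infty}h_1(k)$. Lemma~\ref{lem:local} shows that this limit exists, and that it is zero if and only if $a\le1$. We set
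\begin{equation}\label{eq:kappa}
\kappa=\kappa_0\Big(1+\frac{n-1}{n}\sum_{v\in V}\beta_v\Big),\qquad
\kappa_0=\begin{cases}\mu&\text{if }a<1,\\ 2-\|\lambda\|_2^2&\text{if }a=1,\\ 1-\|\lambda\|_2^2&\text{if }a>1.\end{cases}
\end{equation}

\paragraph{The process $X$.}
With $W$ a standard Brownian motion, let $X\ge0$ solve
\begin{equation}\label{eq:X}
\d X=(\mu X^{-a}-\gamma)\,\d t\quad\text{if }a<1,\qquad
\d X=\Big(\frac\kappa X-\gamma\Big)\d t+\sqrt2\,\d W\quad\text{if }a\ge1.
\end{equation}
To give these equations a meaning at $0$, we define $X=Y^{1/(1+b)}$, where
\begin{equation}\label{eq:Y}
\d Y=(1+b)\big(\kappa+\ind_{a\ge1}-\gamma Y^{b/(1+b)}\big)\d t+\ind_{a\ge1}\sqrt{8Y}\,\d W .
\end{equation}
This equation is well posed (Section~\ref{sub:total}). For $a\ge1$, $X/\sqrt2$ is a Bessel process of dimension $\kappa+1$ with an added constant drift.

\paragraph{The measure $\nu$.}
For $a<1$, let $\nu=\delta_p$. For $a\ge1$, put $d_v=\lambda-e^v$ and $\alpha_v=\ind_{a=1}/(1-\lambda_v)$, and define
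\begin{equation}\label{eq:Phi}
\Phi_v(\theta,u)=\theta+\frac{(1-u)\theta_v}{1-\lambda_v}\,d_v,\qquad
\cT_vg(\theta)=\frac{\theta_v}{1-\lambda_v}\int_0^1g(\Phi_v(\theta,u))\,u^{\alpha_v}\,\d u .
\end{equation}
The point $\Phi_v(\theta,u)\in\Sigma$ is the fluid state reached from $\theta$ by serving $v$ until a fraction $u$ of its queue remains. Let $U_v\in[0,1]$ satisfy $\P(U_v\le u)=u^{\alpha_v}$ for $0<u\le1$, so that $U_v=0$ if $a>1$. The Markov kernel
\[
Pg(\theta)=\frac1n\sum_{v\in V}\E\,g(\Phi_v(\theta,U_v))
\]
on $\Sigma$ has a unique invariant law $\nu_0$ (Lemma~\ref{lem:unique}). Writing $\nu[g]=\int g\,\d\nu$, we define
\begin{equation}\label{eq:nu}
\nu[g]=\frac{\sum_v\nu_0[\cT_vg]}{\sum_v\nu_0[\cT_v1]} .
\end{equation}
For example, $\nu$ is uniform when $n=2$ and $a>1$.

\medskip
The symbol $\Rightarrow$ stands for convergence in distribution.

\begin{thm}\label{thm:main}
Let $a>0$. Assume \eqref{eq:HT} and $X^N(0)\Rightarrow X(0)\in[0,\infty)$, the initial states being otherwise arbitrary. Let $T>0$.
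\begin{enumerate}
\item[(i)] $X^N\Rightarrow X$ uniformly on compact time sets.
\item[(ii)] For every continuous $g:\R_+^V\to\R$,
\[
\sup_{t\le T}\Big|\int_0^t\Big(g(Q^N(u))-\int_\Sigma g(X^N(u)\theta)\,\nu(\d\theta)\Big)\d u\Big|\Rightarrow0 .
\]
\item[(iii)] If $a<1$, then $\sup_{t_0\le t\le T}\|Q^N(t)-X^N(t)p\|_1\Rightarrow0$ for every $t_0\in(0,T)$. One can take $t_0=0$ if $\|Q^N(0)-X^N(0)p\|_1\Rightarrow0$.
\item[(iv)] If $a\ge1$, then $\nu$ has no atom, and no subsequence of $(Q^N)$ converges in distribution for the Skorokhod $J_1$ topology.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:stat}
Let $a>0$ and assume \eqref{eq:HT} with $\gamma>0$. For large $N$ the system is positive recurrent. If $Q^N(\infty)$ has the stationary law of $Q^N$, then
\[
Q^N(\infty)\Rightarrow X(\infty)\,\Theta
\]
with convergence of all moments. Here $\Theta$ has law $\nu$ and is independent of $X(\infty)$. For $a<1$, $X(\infty)=(\mu/\gamma)^{1/a}$. For $a\ge1$, $X(\infty)$ has the gamma density proportional to $y^\kappa e^{-\gamma y}$.
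\end{thm}

\subsection{Intuition and discussion}

\subsubsection{The range of the deterministic limit}
Parts (i) and (iii) of Theorem~\ref{thm:main} extend \cite[Theorem~2.1]{CBMSW} from $a<1/2$ to $a<1$. For $a=1$ our scaling is still that of~\cite{CBMSW}, and the limit is random. For $a>1$ the scaling of~\cite{CBMSW} has no finite limit. Indeed, part (i) applied with $N^{(1+a)/2}$ in place of $N$ shows that the backlog at time $N^{1+a}t$ is of order $N^{(1+a)/2}\gg N$.

\subsubsection{Where the constant comes from}
Here is a heuristic for \eqref{eq:kappa} when $a\ge1$. An activity period that starts with a long queue $q_v$ leaves about $U_vq_v$ packets behind, so its mean duration is about $q_v/(1-\lambda_v+\ind_{a=1})$. Such periods start at rate about $1$ while the channel is free, and node $v$ must be served a fraction $\lambda_v$ of the time. The time average of $\sigma_0q_v$ should therefore be $\lambda_v(1-\lambda_v+\ind_{a=1})$, and these numbers add up to $\kappa_0$. The second factor in \eqref{eq:kappa} adds the time during which the active queue is empty.

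For $a=1$, replacing the schedule by its equilibrium for frozen queues would give $\kappa=1$. The true value $2-\|\lambda\|_2^2$ is strictly larger.

\subsubsection{The best exponent}
Take $N=(1-\rho)^{-1/b}$ in Theorem~\ref{thm:stat}, where $\rho=s(\lambda^N)\uparrow1$. The mean stationary backlog is then equivalent to
\[
\Big(\frac{\mu}{1-\rho}\Big)^{1/a}\quad\text{if }a<1,\qquad\frac{\kappa+1}{1-\rho}\quad\text{if }a\ge1 .
\]
By \eqref{eq:beta} below, $\beta_v>0$ for $a>1$ and $\beta_v\to0$ as $a\downarrow1$. So the infimum over $a$ of $\lim_{\rho\uparrow1}(1-\rho)\E[s(Q(\infty))]$ is $2-\|\lambda\|_2^2$. It is approached as $a\downarrow1$ and is not attained. In particular, the heavy traffic delay is not a decreasing function of $a$.

\section{Notation and main steps of the proof}\label{sec:steps}

\subsection{Notation}

\subsubsection{Functions of the state}
We discard finitely many $N$ so that the $\lambda^N_v$ stay in a compact subset of $(0,1)$. Constants $C$ and $c>0$ never depend on $N$ or on the state. For an unscaled state $(q,\sigma)$ we write
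\[
x=s(q),\qquad\xb=1+x,\qquad\theta=q/x\quad(\theta=p\text{ if }q=0),
\]
and
\[
\iota=\sigma_0+\sum_{v\in V}\sigma_v\ind_{q_v=0},\qquad
\omega=\sigma_0+\sum_{v\in V}\sigma_v\Psi_-(q_v),\qquad
\Psi=\sum_{v\in V}\Psi_+(q_v).
\]
Thus $\iota$ is the indicator that no packet is in service. We have $\iota\le2\omega$ and $n/2\le\Psi\le n$, and switches occur at total rate at most $n\omega$. For a function $\phi$ of $x$,
\begin{equation}\label{eq:Lx}
L\phi(x)=(1-\varepsilon_N)\big(\phi(x+1)-\phi(x)\big)+(1-\iota)\big(\phi(x-1)-\phi(x)\big).
\end{equation}
In particular $Lx=\iota-\varepsilon_N$. The carr\'e du champ is $\Gamma(F,G)=L(FG)-FLG-GLF$, and $\Gamma(F)=\Gamma(F,F)$. It is the sum over all transitions of the rate times the increments of $F$ and $G$.

\subsubsection{Families and virtual equilibria}
A \emph{family} is a sequence $g=(g^N)$ of functions of the state. We usually omit the index, and $L$ acts on the $N$th term with the rates $\lambda^N$. We write $o(1)$ for any bounded family that tends to $0$ uniformly as $\min(N,q_1,\dots,q_n)\to\infty$. Consider the vector spaces of families
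\[
\cG=\{g:\ |g|\le C(1+\xb^b\omega)\text{ for some }C\},\qquad
\cF=\{F:\ |F|\le C\xb\text{ for some }C,\text{ and }LF\in\cG\}.
\]
Bounded families belong to both. A family with $|F|\le C\xb$ belongs to $\cF$ if it changes by at most $C$ at queue jumps and by at most $C\xb^b$ at switches.

A \emph{virtual equilibrium} is a linear map $\av\cdot:\cG\to\R$ such that
\[
\av1=1,\qquad\av g\ge0\ \text{ if $g^N\ge0$ for all large $N$},\qquad\av{LF}=0\ \text{ for all }F\in\cF .
\]

\subsection{Main steps}

\subsubsection{First step: homogenization}
Let $\tau^N_A=\inf\{t\ge0:X^N(t)\ge A\}$.

\begin{prop}\label{prop:homog}
Let $g\in\cG$ satisfy $\av g=0$ for every virtual equilibrium. Then for all $A,T>0$ and any initial distributions,
\[
\E\Big[\sup_{t\le T\wedge\tau^N_A}\Big|\int_0^tg^N\big(NQ^N(u),\sigma^N(u)\big)\,\d u\Big|\Big]\to0 .
\]
\end{prop}

\subsubsection{Second step: idleness at empty queues}

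\begin{prop}\label{prop:empty}
For every virtual equilibrium and every $v\in V$,
\[
\av{\xb^b\sigma_v\ind_{q_v=0}}=\frac{n-1}n\,\beta_v\,\av{\xb^b\sigma_0}.
\]
\end{prop}

\subsubsection{Third step: the free channel and the shape of the backlog}

\begin{prop}\label{prop:shape}
Every virtual equilibrium satisfies $\av{\xb^b\sigma_0}=\kappa_0$, and $\av{g(\theta)}=\nu[g]$ for all continuous $g:\Sigma\to\R$.
\end{prop}

The last two propositions give $\av{\xb^b\iota}=\kappa$. Proposition~\ref{prop:homog} then identifies the drift of $(X^N)^{1+b}$.

\section{Control of homogenization in terms of virtual equilibria}\label{sec:homog}

We begin with an a priori bound on the switching rate.

\begin{lem}\label{lem:R}
There is $R\in\cF$ with $0\le R\le C\xb^b$, which changes by at most $C$ at queue jumps, and such that
\begin{equation}\label{eq:R}
LR\ge\xb^b\omega-C .
\end{equation}
\end{lem}

\begin{proof}
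Let $R_0=\sum_{v\in V}\sigma_v(1+q_v)^b$. The function $k\mapsto(1+k)^b$ is increasing and $1$-Lipschitz, and $\Psi_-(k)(1+k)^b\le1$. Moreover $\Psi_+\ge1/2$ and $\sum_v(1+q_v)^b\ge\xb^b$. Hence $LR_0\ge\frac12\sigma_0\xb^b-2$. Since $x$ cannot decrease while $\sigma=0$, we also have
\[
L(\sigma_0\xb^b)\ge\xb^b(\omega-\sigma_0)-n\sigma_0\xb^b .
\]
So $R=2(n+1)R_0+\sigma_0\xb^b$ has the required properties.
\end{proof}

\begin{lem}\label{lem:dual}
Let $g\in\cG$ satisfy $\av g=0$ for every virtual equilibrium. For each $\eta>0$ there is $F\in\cF$ such that $g\le\eta+LF$ for all large $N$.
\end{lem}

\begin{proof}
For $h\in\cG$ let
\[
\Lambda(h)=\inf\{\eta\in\R:\text{ there is }F\in\cF\text{ with }h\le\eta+LF\text{ for all large }N\}.
\]
We must show that $\Lambda(g)\le0$. By \eqref{eq:R}, $\Lambda<\infty$ on $\cG$. Also, $\Lambda$ is subadditive and positively homogeneous, so $\Lambda(0)$ is $0$ or $-\infty$. In the second case $\Lambda(g)\le\Lambda(g)+\Lambda(0)=-\infty$ and we are done.

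In the first case $\Lambda(h)\ge-\Lambda(-h)$, so $\Lambda$ is a finite sublinear functional. The Hahn--Banach theorem gives a linear map $\ell\le\Lambda$ with $\ell(g)=\Lambda(g)$. We have $\Lambda(\pm1)\le\pm1$ and $\Lambda(\pm LF)\le0$ for $F\in\cF$. We also have $\Lambda(-h)\le0$ if $h\ge0$ for all large $N$. Thus $\ell$ is a virtual equilibrium, and $\Lambda(g)=\ell(g)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:homog}]
We work in unscaled time and put $\tau=N^{1+b}(T\wedge\tau^N_A)$. We may condition on an initial state with $x<AN$, since otherwise $\tau=0$. Then $\xb\le CN$ on $[0,\tau]$, and Dynkin's formula for $R$ gives
\begin{equation}\label{eq:apriori}
\E\int_0^\tau(1+\xb^b\omega)\,\d t\le CN^{1+b}.
\end{equation}
Fix $\eta>0$ and take $F$ from Lemma~\ref{lem:dual}. Let $M$ be the martingale $F(t)-F(0)-\int_0^tLF$, stopped at $\tau$. Since $|F|\le CN$ on $[0,\tau]$ and $LF\in\cG$, \eqref{eq:apriori} yields
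\[
\E[M(\tau)^2]=\E\int_0^\tau\big(L(F^2)-2FLF\big)\,\d t\le CN^2+CN^{2+b}.
\]
For large $N$ we have $\int_0^tg\le\eta t+F(t)-F(0)-M(t)$. Doob's inequality therefore gives
\[
\E\Big[\sup_{t\le\tau}\int_0^tg\Big]\le\eta TN^{1+b}+CN^{1+b/2}.
\]
The same bound holds for $-g$. Divide by $N^{1+b}$, let $N\to\infty$, and then let $\eta\to0$.
\end{proof}

In the rest of this section and in Sections~\ref{sec:empty} to~\ref{sec:large}, $\av\cdot$ is a fixed virtual equilibrium. We call $g\in\cG$ \emph{negligible} if $\av{|g|}=0$.

\begin{lem}\label{lem:negl}
The family $\omega$ is negligible, and so is every $o(1)$ family. Moreover $\av{\sigma_v}=\lambda_v$ for $v\in V$.
\end{lem}

\begin{proof}
From $Lx=\iota-\varepsilon_N$ we get $\av\iota=0$, hence $\av{\sigma_0}=0$. From $L\sigma_0=\omega-\sigma_0(1+\Psi)$ we then get $\av\omega=0$. Next, for an integer $K\ge1$,
\[
L(q_v\wedge K)=\lambda^N_v\ind_{q_v<K}-\sigma_v\ind_{0<q_v\le K},\qquad\sigma_v\ind_{q_v\le K}\le\omega/\Psi_-(K).
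\]
So $\ind_{q_v<K}$ is negligible. For each $\eta>0$, an $o(1)$ family is bounded for large $N$ by $\eta+C\sum_v\ind_{q_v<K}$ with a suitable $K$, and is thus negligible. The last claim follows from $Lq_v=\lambda^N_v-\sigma_v+\sigma_v\ind_{q_v=0}$.
\end{proof}

The next lemma allows us to multiply certain balance equations by $\xb^b$.

\begin{lem}\label{lem:product}
If $G$ is a bounded family with $|LG|\le C\omega$, then $\av{\xb^bLG}=0$.
\end{lem}

\begin{proof}
We have $L(\xb^bG)=\xb^bLG+GL\xb^b+\Gamma(\xb^b,G)$. The last two terms are bounded, so $\xb^bG\in\cF$, and it suffices to show that they are negligible. By \eqref{eq:Lx}, $|L\xb^b|\le C(\iota+|\varepsilon_N|+1/\xb)$, which is negligible. Since $G^2\in\cF$,
\[
\av{\Gamma(G)}=-2\av{GLG}\le C\av\omega=0 .
\]
Finally, $\Gamma(\xb^b)\le C$, so the Cauchy--Schwarz inequality gives $|\Gamma(\xb^b,G)|\le C\eta+\Gamma(G)/\eta$ for every $\eta>0$.
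\end{proof}

\section{Control of idleness at empty queues}\label{sec:empty}

This section proves Proposition~\ref{prop:empty}. The local chain describes node $v$ correctly only if the other queues are long whenever $v$ is short and competes for the channel. We first show that this is the case. Let $\cA_K$ be the set of $q$ with at least two coordinates smaller than $K$, and let $\cB_{v,K}=\{q:\min_{w\ne v}q_w<K\}$.

\begin{lem}\label{lem:two}
For every $K\ge1$, both of the following numbers are zero:
\[
y_K=\sum_{v\in V}\av{\xb^b\sigma_v\Psi_-(q_v)\ind_{\cB_{v,K}}},\qquad z_K=\av{\xb^b\sigma_0\Psi\ind_{\cA_K}}.
\]
\end{lem}

\begin{proof}
Both are nonnegative and nondecreasing in $K$, and are bounded by $nM$, where $M=\av{\xb^b\omega}$. Let $y_\infty=\lim_Ky_K$.

Apply Lemma~\ref{lem:product} to $G=\sigma_0\ind_{\cA_K}$. Arrivals cannot increase $G$, and $\cA_K\subset\cB_{v,K}$ for all $v$. Therefore
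\[
LG\le\sum_v\sigma_v\Psi_-(q_v)\ind_{\cB_{v,K}}-\sigma_0\Psi\ind_{\cA_K},
\]
which gives $z_K\le y_K$.

Now start the $N$th system from $(q,v)$ and let $\tau$ be the time at which $v$ deactivates. It is almost surely finite, because $\lambda^N_v<1$. Put $G_v(q)=\P(Q(\tau)\in\cB_{v,K})$. Conditioning on the first jump gives
\[
L(\sigma_vG_v)=\sigma_0\Psi_+(q_v)G_v-\sigma_v\Psi_-(q_v)\ind_{\cB_{v,K}},
\]
and so, by Lemma~\ref{lem:product},
\begin{equation}\label{eq:yK}
y_K=\sum_v\av{\xb^b\sigma_0\Psi_+(q_v)G_v}.
\end{equation}
The other queues only grow before $\tau$, so $G_v\le\ind_{\cB_{v,K}}$. Moreover, if $\Pi(t)$ denotes a Poisson variable with mean $t$, then for every $t>0$,
\[
G_v(q)\le\P(\Pi(t)>q_v/2)+t\Psi_-(q_v/2)+\sum_{w\ne v}\P(\Pi(\lambda^N_wt)<K).
\]
Hence $G_v(q)\to0$ as $q_v\to\infty$, uniformly in $N$ and in the other coordinates. Given $\eta>0$, we can thus choose $K'\ge K$ such that $G_v\le\eta+\ind_{\cA_{K'}}\ind_{q_v<K'}$ for all $v$.

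If $x\ge nK'$, some queue has length at least $K'$, and so
\[
\sum_v\Psi_+(q_v)\ind_{q_v<K'}\le\Psi-\frac12\le\Big(1-\frac1{2n}\Big)\Psi .
\]
The family $\xb^b\sigma_0\ind_{x<nK'}$ is negligible. So \eqref{eq:yK} gives
\[
y_K\le\eta nM+\Big(1-\frac1{2n}\Big)z_{K'}\le\eta nM+\Big(1-\frac1{2n}\Big)y_\infty .
\]
Letting $\eta\to0$ and then $K\to\infty$ shows that $y_\infty=0$.
\end{proof}

Fix $v\in V$. Let $h^N_i$ be defined as $h_i$, with arrival rate $\lambda^N_v$ in place of $\lambda_v$.

\begin{lem}\label{lem:local}
The limit $\beta_v$ exists and satisfies
\begin{equation}\label{eq:beta}
\beta_v\le4\exp\Big(-\frac16\sum_{j\ge1}\Psi_-(j)\Big),\qquad\beta_v>0\iff a>1 .
\end{equation}
Moreover $0\le h^N_i\le4$, and $h^N_0(k)\to\beta_v/n$ as $\min(k,N)\to\infty$.
\end{lem}

\begin{proof}
The following estimates hold both for $h^N$ and for $h$. Each sojourn in $\N\times\{0\}$ ends by killing with probability at least $(n-1)/n\ge1/2$. So the lifetime is almost surely finite, and the expected number of deactivations is at most $2$. Deactivations occur at rate $1/2$ in state $(0,1)$, whence $h^N_i\le4$.

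Let $\varrho_j>0$ be the probability of reaching $(j-1,1)$ from $(j,1)$ before being killed. The strong Markov property gives
\[
h^N_1(k)=h^N_1(0)\prod_{j=1}^k\varrho_j,\qquad\text{and we claim that}\qquad\frac{\Psi_-(j)}6\le1-\varrho_j\le\frac{\Psi_-(j)}{1-\lambda^N_v}.
\]
For the lower bound, the first jump is a deactivation with probability at least $\Psi_-(j)/3$, and it is followed by killing with probability at least $1/2$. For the upper bound, an $M/M/1$ busy period has mean $1/(1-\lambda^N_v)$, and the deactivation rate is at most $\Psi_-(j)$ until level $j-1$ is reached. Since $\sum_j\Psi_-(j)<\infty$ exactly when $a>1$, we obtain the existence of $\beta_v$ and \eqref{eq:beta}.

Next we show that $h^N_1(k)\to\beta_v$ as $\min(k,N)\to\infty$. For $a\le1$ this follows from the lower bound on $1-\varrho_j$. For $a>1$, the upper bound shows that $h^N_1(k)$ converges as $k\to\infty$ uniformly in $N$, so it is enough to check that $h^N_1(k)\to h_1(k)$ for fixed $k$. Couple the two chains so that they agree until an independent exponential time of rate $|\lambda^N_v-\lambda_v|$. Then $|h^N_1(k)-h_1(k)|$ is at most $4$ times the probability that this time precedes the death of the chain with rate $\lambda_v$, and that probability tends to $0$.

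Finally, from $(k,0)$ the chain reactivates before being killed with a probability between $\Psi_+(k)/(n-1+\Psi_+(k))$ and $1/n$, and it does so at a level at least $k$. This gives the limit of $h^N_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:empty}]
Let $\phi=h^N_0-\beta_v/n$ and
\[
G=\sigma_v\big(h^N_1(q_v)-\beta_v/n\big)+\sigma_0\,\phi(q_v).
\]
The generator of the local chain maps $h^N$ to $-\ind_{(0,1)}$. Hence $LG=-\ind_{q_v=0}$ when $\sigma=v$. When $\sigma=0$, we get $LG=(n-1)h^N_0(q_v)-\phi(q_v)\sum_{w\ne v}\Psi_+(q_w)$. When $\sigma=w\in V\setminus\{v\}$, we get $LG=\Psi_-(q_w)\phi(q_v)$. Altogether,
\begin{equation}\label{eq:LG}
LG=-\sigma_v\ind_{q_v=0}+\frac{n-1}n\beta_v\sigma_0+\phi(q_v)\sum_{w\in V\setminus\{v\}}(\sigma_0+\sigma_w)\Psi_-(q_w).
\end{equation}
In particular $|LG|\le C\omega$, so $\av{\xb^bLG}=0$ by Lemma~\ref{lem:product}.

Given $\eta>0$, Lemma~\ref{lem:local} provides $K$ such that $|\phi(k)|\le\eta$ and $\Psi_-(k)\le\eta$ for all $k,N\ge K$. Since $|\phi|\le4$, we have for $w\ne v$ and $N\ge K$
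\[
|\phi(q_v)|(\sigma_0+\sigma_w)\Psi_-(q_w)\le4\eta\,\omega+4\sigma_0\ind_{\cA_K}+4\sigma_w\Psi_-(q_w)\ind_{\cB_{w,K}}.
\]
As $\eta$ is arbitrary, Lemma~\ref{lem:two} shows that $\xb^b$ times the last term of \eqref{eq:LG} is negligible. The result follows.
\end{proof}

\section{State space collapse for $a<1$}\label{sec:small}

In this section $b=a<1$. Let $f_v=(1+q_v)^a$, $Z=1+\sum_vf_v$ and $\pi_v=f_v/Z$, so that $c\xb^a\le Z\le C\xb^a$. The Poisson equations for $\Lf$ have explicit solutions. Indeed, with
\[
\xi_v=\sigma_v(1+f_v),\qquad\xi=\sum_{v\in V}\xi_v,\qquad\chi_v=\xi_v-\pi_v\xi,
\]
we have $\Lf\xi_v=\sigma_0f_v-\sigma_v$, and therefore
\begin{equation}\label{eq:poisson}
\Lf\xi=\sigma_0Z-1,\qquad\Lf\chi_v=\pi_v-\sigma_v .
\end{equation}
At a queue jump, $f_v$, $Z$, $\xi_v$ and $\xb^a$ change by at most $C(1+\min_wq_w)^{a-1}$, which is $o(1)$ because $a<1$. Since $0\le\xi\le Z$, the families $\chi_v$ and $\xb^a\xi/Z$ are bounded by $C\xb^a$ and also change by $o(1)$ at queue jumps.

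Let $|q|_*=(\sum_vq_v^2/p_v)^{1/2}$, and put
\[
H=(1+|q|_*^2)^{1/2},\qquad\widehat H=H-\sum_{v\in V}\chi_v\,\partial_vH .
\]

\begin{lem}\label{lem:H}
We have $|\widehat H-H|\le C\xb^a$, and $\widehat H$ changes by at most $C$ at queue jumps. Moreover
\[
L\widehat H=-\Delta(\theta)+o(1),
\]
where $\Delta$ is a continuous function on $\Sigma$, zero at $p$ and positive elsewhere.
\end{lem}

\begin{proof}
The gradient of $H$ is bounded and its Hessian is $O(1/\xb)$. So $\chi_v\partial_vH$ is $O(\xb^a)$ and changes by $o(1)$ at queue jumps, which gives the first two claims. It also gives
\[
\Ls\widehat H=\sum_v(\lambda^N_v-\sigma_v)\,\partial_vH+o(1),
\]
while $\Lf\widehat H=\sum_v(\sigma_v-\pi_v)\partial_vH$ by \eqref{eq:poisson}. Put $r_v=\theta_v/p_v$. Since $p_v^a=\lambda_v/\mu$,
\[
\partial_vH=\frac{r_v}{|\theta|_*}+o(1),\qquad\pi_v=\frac{\lambda_vr_v^a}{\sum_w\lambda_wr_w^a}+o(1).
\]
Hence $L\widehat H=\sum_v(\lambda^N_v-\pi_v)\partial_vH+o(1)=-\Delta(\theta)+o(1)$, with
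\[
\Delta(\theta)=\frac{\sum_{v,w}\lambda_v\lambda_w(r_v-r_w)(r_v^a-r_w^a)}{2\,|\theta|_*\sum_w\lambda_wr_w^a}.
\]
This is nonnegative, and it vanishes exactly when all the $r_v$ are equal, that is, when $\theta=p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shape} for $a<1$]
We have $\widehat H\in\cF$, so $\av{\Delta(\theta)}=0$ by Lemma~\ref{lem:negl}. For continuous $g$ and $\eta>0$, compactness gives $|g-g(p)|\le\eta+C\Delta$ on $\Sigma$ for some $C$. Hence $\av{g(\theta)}=g(p)$. Next, $\xb^a\xi/Z\in\cF$, and by \eqref{eq:poisson},
\[
L(\xb^a\xi/Z)=\xb^a\sigma_0-\xb^a/Z+o(1)=\xb^a\sigma_0-\|\theta\|_a^{-a}+o(1).
\]
So $\av{\xb^a\sigma_0}=\|p\|_a^{-a}=\mu$.
\end{proof}

This gives the collapse in a time-averaged sense. To make it uniform in time we use $D(q)=|q|_*-s(q)$. We have $|q|_*^2-x^2=\sum_v(q_v-xp_v)^2/p_v$. So $D\ge0$, with equality exactly on $\R_+p$, and by the Cauchy--Schwarz inequality,
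\begin{equation}\label{eq:D}
\|q-xp\|_1^2\le D(D+2x).
\end{equation}

\begin{lem}\label{lem:confine}
Fix $A>1$ and $T>0$, and let $\eta>0$ be small enough in terms of $A$. Let $\tau$ be the unscaled exit time from
\[
\cR=\{N/A\le x\le AN,\ D\le2\eta N\}.
\]
Uniformly over initial states in $\cR$ with $D\le\eta N$,
\[
\P\big(\tau\le TN^{1+a},\ D(Q(\tau))>2\eta N\big)\to0 .
\]
\end{lem}

\begin{proof}
By \eqref{eq:D}, for small $\eta$ all queues are at least $cN$ on $\cR$. So $o(1)$ families tend to $0$ uniformly on $\cR$. Let $J=\widehat H-x-\delta R$, with $\delta\in(0,1)$ to be chosen. On $\cR$ and at states one jump away from $\cR$, we have $|J-D|\le CN^a$. From $\cR$, $J$ changes by at most $C$ at queue jumps and by at most $CN^a$ at switches, so
\[
\Gamma(J)\le C(1+N^{2a}\omega).
\]
By Lemmas~\ref{lem:R} and~\ref{lem:H},
\[
LJ\le-\Delta(\theta)+o(1)+\varepsilon_N+C\delta-\delta\xb^a\omega .
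\]
On $\cR\cap\{D>\eta N\}$ we have $D(\theta)\ge\eta/A$, so $\Delta(\theta)$ is bounded below by a positive constant. For $\delta$ small and $N$ large, it follows that $LJ\le-c(1+N^a\omega)$ on this set.

Let $\zeta=\zeta_0N^{-a}$ with $\zeta_0>0$ a small constant. Using $e^y\le1+y+y^2$ for $|y|\le1$, we get
\[
Le^{\zeta J}\le\zeta e^{\zeta J}\big(LJ+\zeta\Gamma(J)\big)\le0\qquad\text{on }\cR\cap\{D>\eta N\}.
\]
On $\cR\cap\{D\le\eta N\}$ we have $Le^{\zeta J}\le Ce^{\zeta\eta N}$, because the transition rates are bounded. Dynkin's formula gives $\E e^{\zeta J(t\wedge\tau)}\le C(1+t)e^{\zeta\eta N}$. On the event in the statement, $e^{\zeta J(\tau)}\ge ce^{2\zeta\eta N}$. Its probability is therefore at most $CN^{1+a}\exp(-\zeta_0\eta N^{1-a})$, which tends to $0$.
\end{proof}

\section{Averaging without collapse for $a\ge1$}\label{sec:large}

In this section $b=1$.

\begin{lem}\label{lem:unique}
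The kernel $P$ has a unique invariant law $\nu_0$, and the measure $\nu$ in \eqref{eq:nu} has no atom.
\end{lem}

\begin{proof}
An invariant law exists because $P$ is Feller and $\Sigma$ is compact. Each map $\Phi_v(\cdot,u)$ is given by a column-stochastic matrix, and hence does not increase $\ell^1$ distances. It fixes $e^w$ for $w\ne v$. If $v\ne1$, it does not decrease the first coordinate, and for $u\le1/2$ it maps $e^v$ to a vector whose first coordinate is at least $\lambda_1/2$.

So if we apply $\Phi_2,\dots,\Phi_n$ in turn, each with some $u\le1/2$, the resulting matrix has all entries of its first row at least $\lambda_1/2$. Such a matrix contracts $\ell^1$ distances on $\Sigma$ by the factor $1-\lambda_1/2$. This pattern occurs infinitely often almost surely. Two copies of the chain driven by the same random maps therefore approach each other, which gives uniqueness.

If $\theta_v>0$, the map $u\mapsto\Phi_v(\theta,u)$ is injective. So $\cT_v$ sends the indicator of any point to zero, and $\nu$ has no atom.
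\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shape} for $a\ge1$]
The map $g\mapsto\av{x\sigma_0g(\theta)}$ is a positive linear functional on $C(\Sigma)$, so it is given by a finite measure $\nu_1$. Its mass is $\av{\xb\sigma_0}$, since $\sigma_0$ is negligible. We identify $\nu_1$ through two balance equations.

\emph{First equation.} Let $\phi$ be a polynomial. The function $x\phi(q/x)$ is homogeneous of degree one on $\R_+^V$, with bounded gradient and Hessian $O(1/x)$. Since $s(d_v)=0$, its derivative in the direction $d_v$ is $d_v\cdot\nabla\phi(\theta)$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
\Ls\big(x\phi(\theta)\big)=\sum_{v\in V}\sigma_v\,d_v\cdot\nabla\phi(\theta)+o(1)+O(\sigma_0).
\end{equation}
As $x\phi(\theta)$ belongs to $\cF$ and does not depend on $\sigma$, we obtain
\begin{equation}\label{eq:bal1}
\sum_{v\in V}\av{\sigma_v\,d_v\cdot\nabla\phi(\theta)}=0 .
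\end{equation}

\emph{Second equation.} Let $g$ be a polynomial and $v\in V$. Then $\cT_vg=\theta_vk$ for a polynomial $k$, and we claim that
\begin{equation}\label{eq:transport}
d_v\cdot\nabla\cT_vg=-g+\ind_{a=1}\,k .
\end{equation}
To see this, parametrize a line of direction $d_v$ as $\theta(y)$, where $y$ is the $v$th coordinate. Along this line, $d_v\cdot\nabla=-(1-\lambda_v)\partial_y$ and $\Phi_v(\theta(y),u)=\theta(uy)$. Hence, for $y>0$,
\[
\cT_vg(\theta(y))=\frac{y^{-\alpha_v}}{1-\lambda_v}\int_0^yg(\theta(z))\,z^{\alpha_v}\,\d z ,
\]
and differentiating in $y$ gives \eqref{eq:transport}.

Let $F=\sigma_v\,x\,\cT_vg(\theta)=\sigma_vq_vk(\theta)$, which belongs to $\cF$. By \eqref{eq:taylor} and \eqref{eq:transport},
\[
LF=(\sigma_0-\sigma_0\Psi_-(q_v)-\sigma_v\Psi_-(q_v))\,q_vk(\theta)+\sigma_v\big(\ind_{a=1}k(\theta)-g(\theta)\big)+o(1).
\]
Since $a\ge1$, we have $q_v\Psi_-(q_v)=\ind_{a=1}+o(1)$. Therefore
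\[
LF=x\sigma_0\,\cT_vg(\theta)-\sigma_vg(\theta)+o(1)+O(\sigma_0),
\]
and so
\begin{equation}\label{eq:bal2}
\av{\sigma_vg(\theta)}=\nu_1[\cT_vg].
\end{equation}

\emph{Conclusion.} Take $g=1$ in \eqref{eq:bal2}. By Lemma~\ref{lem:negl},
\[
\nu_1[\theta_v]=\lambda_v(1-\lambda_v)(1+\alpha_v)=\lambda_v(1-\lambda_v+\ind_{a=1}).
\]
Summing over $v$ shows that $\nu_1$ has mass $\kappa_0$, which is the first claim.

Next take $g=d_v\cdot\nabla\phi$. Since $u^{\alpha_v}=\P(U_v\le u)$ and $\Phi_v(\theta,1)=\theta$,
\[
\cT_vg(\theta)=-\int_0^1\partial_u\big[\phi(\Phi_v(\theta,u))\big]\,\P(U_v\le u)\,\d u=\E\,\phi(\Phi_v(\theta,U_v))-\phi(\theta).
\]
So \eqref{eq:bal1} and \eqref{eq:bal2} give $\nu_1[P\phi-\phi]=0$ for all polynomials $\phi$. By density $\nu_1$ is invariant for $P$, and Lemma~\ref{lem:unique} gives $\nu_1=\kappa_0\nu_0$.

Summing \eqref{eq:bal2} over $v$ now yields $\av{g(\theta)}=\kappa_0\sum_v\nu_0[\cT_vg]$ for polynomials $g$, and by uniform approximation for all continuous $g$. As $\av1=1$, the right-hand side equals $\nu[g]$.
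\end{proof}

\section{Proof of main results}\label{sec:proof}

\subsection{First step: the total backlog}\label{sub:total}

We use the following form of \cite[Theorem~7.4.1]{EK}. Let $\mathsf b$ and $\mathsf a\ge0$ be continuous on $\R$, and assume that the martingale problem for $\frac12\mathsf a\,\partial^2+\mathsf b\,\partial$ is well posed. Let $Y^N=Y^N(0)+B^N+M^N$, where $B^N$ is continuous, $M^N$ is a local martingale with continuous predictable quadratic variation $A^N$, and $Y^N(0)$ converges in law. Suppose that on bounded time intervals, up to the exit time of $Y^N$ from any bounded interval,
\begin{itemize}
\item the jumps of $Y^N$ are bounded by constants that tend to $0$;
\item $B^N-\int_0^\cdot\mathsf b(Y^N)$ and $A^N-\int_0^\cdot\mathsf a(Y^N)$ tend to $0$ uniformly, in probability.
\end{itemize}
Then $Y^N$ converges in law to the solution of the martingale problem.

We first check that \eqref{eq:Y}, with $Y^+$ in place of $Y$ in the coefficients, is well posed on $\R$. For $a<1$ it is an ODE whose right-hand side is continuous, of sublinear growth, locally Lipschitz away from $0$, and positive at $0$. It has a unique solution, which is positive for $t>0$ if $Y(0)\ge0$. For $a\ge1$ and $\gamma=0$, the Yamada--Watanabe theorem applies, and for $Y(0)\ge0$ the process $Y/2$ is a squared Bessel process of dimension $\kappa+1$ \cite[Chapters~IX and~XI]{RY}. A general $\gamma$ amounts to replacing $W(t)$ by $W(t)-\gamma t/\sqrt2$, so existence and uniqueness in law follow from Girsanov's theorem.

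\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $Y^N=(X^N)^{1+b}$. With the integrands evaluated at $(NQ^N(u),\sigma^N(u))$, its decomposition is given by
\[
B^N(t)=\int_0^tLx^{1+b}\,\d u,\qquad A^N(t)=N^{-1-b}\int_0^t\Gamma(x^{1+b})\,\d u .
\]
By \eqref{eq:Lx},
\[
Lx^{1+b}=(1+b)x^b(\iota-\varepsilon_N)+\begin{cases}O(\xb^{b-1})&\text{if }b<1,\\2-\iota-\varepsilon_N&\text{if }b=1.\end{cases}
\]
Hence
\[
Lx^{1+b}=(1+b)\big(\kappa+\ind_{a\ge1}-\varepsilon_Nx^b\big)+g,\qquad g=(1+b)(\xb^b\iota-\kappa)+o(1)+O(\omega).
\]
The family $g$ belongs to $\cG$. By Propositions~\ref{prop:empty} and~\ref{prop:shape} and Lemma~\ref{lem:negl}, $\av g=0$ for every virtual equilibrium. Moreover $\varepsilon_Nx^b=N^b\varepsilon_N(X^N)^b$ and $N^b\varepsilon_N\to\gamma$. Proposition~\ref{prop:homog} thus gives the required convergence of $B^N$ up to time $T\wedge\tau^N_A$.

Up to that time, the jumps of $Y^N$ are $O(1/N)$. If $b<1$, then $\Gamma(x^{1+b})\le C\xb^{2b}$, so $A^N=O(N^{b-1})\to0$. If $b=1$, then
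\[
\Gamma(x^2)=4x^2(2-\iota-\varepsilon_N)+O(\xb).
\]
Proposition~\ref{prop:homog} applied to $\iota$ then gives $A^N-\int_0^\cdot8Y^N\to0$. So $Y^N\Rightarrow Y$. The limit is continuous, hence $X^N\Rightarrow X$ uniformly on compact time sets.
\end{proof}

\subsection{Second step: the individual queues}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
By (i), $\limsup_N\P(\tau^N_A\le T)\to0$ as $A\to\infty$, so we may work on $\{\tau^N_A>T\}$. On $[0,A]\times\Sigma$, the function $(y,\theta)\mapsto g(y\theta)$ is a uniform limit of finite sums of products $\phi(y)\psi(\theta)$ of continuous functions. It is enough to treat one such product.

Let $\theta^N(u)$ be the value of $\theta$ at $NQ^N(u)$. By Propositions~\ref{prop:homog} and~\ref{prop:shape}, $\int_0^t(\psi(\theta^N(u))-\nu[\psi])\,\d u\to0$ in probability, uniformly in $t\le T$. Since $X^N$ converges to a continuous process, $\phi(X^N)$ is uniformly close, with high probability, to a bounded process that is constant on the intervals of a fixed fine grid. Summing over these intervals gives
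\[
\sup_{t\le T}\Big|\int_0^t\phi(X^N(u))\big(\psi(\theta^N(u))-\nu[\psi]\big)\,\d u\Big|\Rightarrow0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Fix $t_0\in(0,T)$ and $\delta>0$. The process $X$ is continuous and positive on $(0,\infty)$. So there is $A$ such that, for large $N$, $X^N$ stays in $[1/A,A]$ during $[t_0/2,T]$ with probability at least $1-\delta$. Let $\eta>0$ be small.

Part (ii) with $g=D$ gives $\int_0^TD(Q^N(u))\,\d u\Rightarrow0$. So with probability tending to one, $D(Q^N)\le\eta$ at some time in $[t_0/2,t_0]$. Apply Lemma~\ref{lem:confine} from the first such time, using the strong Markov property. We get
\[
\limsup_N\P\Big(\sup_{t_0\le t\le T}D(Q^N(t))>2\eta\Big)\le\delta .
\]
As $\eta$ and $\delta$ are arbitrary, \eqref{eq:D} gives the first claim.

Now assume $\|Q^N(0)-X^N(0)p\|_1\Rightarrow0$, so that $D(Q^N(0))\Rightarrow0$. Fix $\eta',\delta>0$. Choose $t_0$ small and $A>1/\eta'$ large so that, for large $N$ and with probability at least $1-\delta$, $X^N$ stays below $A$ and within $\eta'$ of $X^N(0)$ on $[0,t_0]$. On this event there are two cases. If $X^N(0)\le2\eta'$, then $\|Q^N-X^Np\|_1\le2X^N\le6\eta'$ on $[0,t_0]$. Otherwise $X^N$ stays in $[1/A,A]$ on $[0,t_0]$, and Lemma~\ref{lem:confine} applies from time $0$ with any small $\eta$. Together with the first claim, this gives uniform convergence on $[0,T]$.
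\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
The first claim is in Lemma~\ref{lem:unique}. Suppose that a subsequence of $(Q^N)$ converges to $\bar Q$. By (i), $s(\bar Q)$ has the law of $X$, so it is positive on a set of times of positive measure. Apply (ii) to a countable separating class of bounded continuous functions. It follows that almost surely, for almost every $u$, the image of $\nu$ under $\theta\mapsto s(\bar Q(u))\theta$ is the point mass at $\bar Q(u)$. This is impossible when $s(\bar Q(u))>0$, because $\nu$ has no atom.
\end{proof}

\subsection{Third step: interchange of limits}

\begin{lem}\label{lem:moments}
If $\gamma>0$, then the system is positive recurrent for large $N$, and for every integer $k\ge1$ we have $\limsup_N\E[X^N(\infty)^k]<\infty$.
\end{lem}

\begin{proof}
Take $N$ so large that $\varepsilon_N>0$, and let
\[
F_k=\frac{\xb^{k+1}}{k+1}-2\xb^{k-b}R .
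\]
This function is bounded below, because $R\le C\xb^b$. By \eqref{eq:Lx}, $L\xb^{k+1}/(k+1)\le\xb^k(\iota-\varepsilon_N)+C\xb^{k-1}$. By Lemma~\ref{lem:R},
\[
L(\xb^{k-b}R)=\xb^{k-b}LR+RL\xb^{k-b}+\Gamma(\xb^{k-b},R)\ge\xb^k\omega-C\xb^{k-b}.
\]
Here the second and third terms are $O(\xb^{k-1})$, the third because only queue jumps contribute to it. Since $\iota\le2\omega$,
\[
LF_k\le-\varepsilon_N\xb^k+C\xb^{k-b}\le-\tfrac12\varepsilon_N\xb^k+C\varepsilon_N^{1-k/b}.
\]
The chain is irreducible with bounded rates, so Foster's criterion gives positive recurrence. Dynkin's formula and Fatou's lemma then bound the stationary mean of $\xb^k$ by $C\varepsilon_N^{-k/b}\le CN^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stat}]
Start each system from its stationary law. By Lemma~\ref{lem:moments}, every subsequence has a further subsequence along which $X^N(0)$ converges to a variable $X(0)$ with finite moments $m_k$. By Theorem~\ref{thm:main}(i), the process $X$ started from $X(0)$ has the same law at all times.

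For $a<1$, every solution of \eqref{eq:X} tends to $(\mu/\gamma)^{1/a}$, so $X(0)$ equals this constant. For $a\ge1$ and an integer $k\ge2$, apply It\^o's formula to $(Y+\delta)^{k/2}$, take expectations, and let $\delta\downarrow0$. By dominated convergence,
\[
(\kappa+k-1)\,m_{k-2}=\gamma\,m_{k-1}.
\]
These are the moments of the gamma law with shape $\kappa+1$ and rate $\gamma$, and they determine it. In both cases $X^N(\infty)\Rightarrow X(\infty)$ along the whole sequence.

Let $g$ be bounded and continuous. Taking expectations in Theorem~\ref{thm:main}(ii) and using stationarity, we get
\[
\E\,g(Q^N(\infty))-\E\int_\Sigma g(X^N(\infty)\theta)\,\nu(\d\theta)\to0 .
\]
Hence $Q^N(\infty)\Rightarrow X(\infty)\Theta$. The moments converge by Lemma~\ref{lem:moments}.
\end{proof}

\section{Extensions and directions for future research}\label{sec:ext}

\subsection{Fluctuations and the transition at $a=1$}

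For $a<1$ our theorems are laws of large numbers. The martingale part of the unscaled backlog has size $N^{(1+a)/2}$ over the time scale $N^{1+a}$, which suggests Gaussian fluctuations of that order. We have not proved this. Also, $\kappa$ has three different values at $a=1^-$, $a=1$ and $a=1^+$, namely $1$, $2-\|\lambda\|_2^2$ and $1-\|\lambda\|_2^2$. Letting $a-1$ be of order $1/\log N$ should interpolate between the regimes.

\subsection{Other interference graphs}

The duality argument of Section~\ref{sec:homog} uses little more than the a priori bound \eqref{eq:R}. The identification of the virtual equilibria, on the other hand, relies on the complete graph, where each long activity period makes all the other queues long. The multiscale behavior anticipated in \cite[Section~8.4]{CBMSW} for other graphs is not addressed here and remains open.

\end{document}
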